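\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathop{\bf E\/}}
\newcommand{\mc}{\mathcal}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\AVG}{\mathrm{AVG}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1. }}{\hfill$\Box$\medskip}

\begin{document}
\title{Subexponential Parameterized Algorithms for\\ Permutation Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a permutation constraint satisfaction problem, such as {\sc Max Acyclic Subgraph} or {\sc Betweenness}, we order a set of variables so as to maximize the weight of the satisfied constraints. The above-average version asks whether some ordering exceeds the expected weight of a random ordering by $k$. Kim and Williams solved it in time $2^{O(k)}$ for arity at most three. For larger arity the best published bound is $2^{O(k^2\log k)}$, due to Makarychev, Makarychev and Zhou.

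We show that for every fixed arity the problem can be solved deterministically in time $2^{o(k)}$, up to a polynomial factor. We first prove a sparsification theorem: every instance reduces to $2^{\eps k}$ instances with $O(k\log^{1/10}k)$ constraints each. We then solve any permutation CSP with $m$ constraints and polynomially bounded weights in time $2^{m/(\log m)^{1/2-o(1)}}$, by giving short local certificates for acyclicity. The second step calls a satisfiability algorithm derived from the recent refutations of the Exponential Time Hypothesis. The sparsification theorem is independent of that work.
\end{abstract}

\section{Introduction}

A permutation constraint satisfaction problem (CSP) asks for a linear ordering of a set $V$ of variables. Each constraint looks at the relative order of at most $c$ variables, where $c$ is the \emph{arity}. In {\sc Max Acyclic Subgraph} the constraints read ``$u$ precedes $v$'', and in {\sc Betweenness} they read ``$v$ lies between $u$ and $w$''. Write $\OPT$ for the largest weight of an ordering and $\AVG$ for the expected weight of a uniformly random one.

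The value $\AVG$ is easy to attain. Under the Unique Games Conjecture, no permutation CSP has a polynomial-time approximation ratio better than that of the random ordering~\cite{GHMRC}. It is therefore natural to ask what it costs to go beyond $\AVG$.

\begin{quote}
{\sc Max-$c$-Permutation CSP Above Average}: Given an instance $I$ of arity $c$ with integer weights and a parameter $k$, decide whether $\OPT\ge\AVG+k$.
\end{quote}

Until recently, time $2^{O(k)}$ was the best one could hope for, since anything faster would contradict the Exponential Time Hypothesis (ETH). In October 2026 two preprints refuted ETH~\cite{OpenAI,Claude}. Their algorithms apply to problems that can be written with about $k$ Boolean variables and local constraints. There are two obstacles to writing our problem this way. An instance with $\OPT<\AVG+k$ can have $\Omega(k^2)$ constraints that do not cancel. Moreover, an ordering of $k$ variables takes $\Theta(k\log k)$ bits to describe, while the new algorithms save a factor of only about $\sqrt{\log k}$ in the exponent.

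\medskip\noindent{\bf Previous Work.} Mahajan, Raman and Sikdar~\cite{MRS} posed several above-average problems. Fixed-parameter algorithms followed for Boolean CSPs~\cite{AGKSY}, {\sc Max Acyclic Subgraph}~\cite{GKSY}, {\sc Betweenness}~\cite{GKMY}, and all permutation CSPs of arity three~\cite{GIMY}. Kim and Williams~\cite{KW} reduced Boolean CSPs and ternary permutation CSPs to $O(k)$ variables and obtained $2^{O(k)}$-time algorithms. Crowston et al.~\cite{CFG} improved the Boolean bound. Makarychev, Makarychev and Zhou~\cite{MMZ} handled every fixed arity, with $O(k^2)$ variables and time $2^{O(k^2\log k)}$. From arity four on, even a linear number of variables would not by itself give time $2^{O(k)}$, because no $2^{O(n)}$-time algorithm is known for $n$ variables (see~\cite{KG}).

The refutations of ETH have been transferred to a number of parameterized problems by Kundu et al.~\cite{After}, including {\sc Max-Sat} above the guarantee $m/2$. Koana, Kumabe and Nederlof~\cite{KKN} transferred them to Hamiltonicity. We know of no earlier subexponential algorithm for an $\mathsf{NP}$-hard permutation CSP above average.

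\medskip\noindent{\bf Our contribution.} We give such an algorithm for all permutation CSPs at once.

\begin{theorem}\label{main}
For every $c$ there is a deterministic algorithm that, given an instance $I$ of arity $c$ and an integer $k\ge1$, either correctly reports that $\OPT>\AVG+k$ or computes $\OPT$. It runs in time $2^{o(k)}|I|^{O(1)}$.
\end{theorem}

This covers {\sc Max Acyclic Subgraph}, {\sc Betweenness}, {\sc Circular Ordering} and {\sc $c$-Linear Ordering}. It also covers every Boolean CSP of fixed arity. Thus all the above-average problems treated in~\cite{KW} can be solved in subexponential time.

The proof has two parts, one for each obstacle. The first is an analogue of the Sparsification Lemma~\cite{IPZ}, with the distance from the average as its parameter.

\begin{theorem}\label{sparsify}
Fix $c$ and $\eps>0$. In time $O(2^{\eps k})\,|I|^{O_c(1)}$ one can either correctly report that $\OPT>\AVG+k$, or output instances $I_t$ and integers $b_t$ such that
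\[2\,\OPT(I)=\max_t\,(\OPT(I_t)+b_t).\]
Each $I_t$ has arity $O_{c,\eps}(1)$ and $O_{c,\eps}(k\log^{1/10}(2k))$ constraints. These are hard constraints or have weights of absolute value $k^{O(1)}$.
\end{theorem}

\begin{theorem}\label{sparse}
For every fixed arity, the optimum of a permutation CSP with at most $m$ constraints, which are hard or have weights of absolute value $m^{O(1)}$, can be computed deterministically in time $2^{m/(\log m)^{1/2-o(1)}}$.
\end{theorem}

Theorems~\ref{main} and~\ref{sparse} use one recent algorithm as a black box. It is stated as Theorem~\ref{box} below and rests on the preprints~\cite{OpenAI,Claude,KKN}. Some such ingredient is unavoidable, since Theorem~\ref{main} contradicts ETH. Theorem~\ref{sparsify} does not use it. We make no attempt to estimate the $o(k)$, which comes from a Ramsey argument.

\section{Preliminaries}

We allow a constraint to be any table that assigns an integer to each ordering of its scope. Weighted predicates are a special case. In the instances of Theorem~\ref{sparse}, tables may also contain $-\infty$, which expresses a hard constraint. Logarithms are binary. The letter $C$ denotes constants that depend only on $c$ and may change from line to line.

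\begin{theorem}[{\cite[Section 2.2]{KKN}, extending \cite{OpenAI,Claude}}]\label{box}
Consider $N\ge2$ Boolean variables and constraints with scopes $S_j$, where $|S_j|\le N^{9/10}$ and $\sum_j|S_j|=O(N)$. If each constraint can be evaluated in time $N^{O(1)}$, then satisfiability can be decided deterministically in time $2^{O(N/\sqrt{\log N})}$.
\end{theorem}

We represent an ordering by a vector $x\in[0,1]^V$ with distinct coordinates. An \emph{order function of arity $r$} is a sum of integer-valued terms, each depending only on the relative order of at most $r$ coordinates. Throughout, $f$ is the order function of arity $c\ge2$ that gives the weight of an ordering in $I$, and
\[K=\OPT-\AVG .\]

Let $g$ be an order function of arity $r$, and let $x,x'$ be two vectors. For $T\subseteq V$, let $x^T$ agree with $x'$ on $T$ and with $x$ elsewhere. Define
\[\partial_Sg=\sum_{T\subseteq S}(-1)^{|S\setminus T|}g(x^T).\]
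This is an order function of arity $r$ in the \emph{points} $v$ (at position $x_v$, for $v\in V$) and $v'$ (at position $x'_v$, for $v\in S$). We call $S$ \emph{active} if $\partial_Sg\not\equiv0$. Active sets have size at most $r$, and their subsets are active. If $w\notin S$ and $S\cup\{w\}$ is inactive, then $\partial_Sg$ does not depend on $x_w$.

Place two points $p,q$ next to each other at a location $t$. The \emph{jump} of $g$ at $(p,q)$ is the change in $g$ when $p$ moves from just before $q$ to just after $q$. It is an order function of arity $r$ in $t$ and the other points. The pair is \emph{sensitive} if its jump is not identically zero. We write $\Gamma$ for the graph of sensitive pairs of $f$.

\begin{observation}\label{obs}
The value of $g$ is determined by the relative orders of its sensitive pairs. For fixed arity, active sets and sensitive pairs can be found in polynomial time.
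\end{observation}
\begin{proof}
Two orderings that agree on all sensitive pairs are connected by adjacent swaps of insensitive pairs. For the second statement it suffices to test whether an order function vanishes. Fix $x$ and place all of $x'$ to the right of it. Since $g(x')=\sum_{|S|\le r}\partial_Sg$, the function vanishes if and only if it vanishes on the orderings obtained from $x$ by moving at most $r$ variables to the end.
\end{proof}

Now choose $x,x'$ independently and uniformly. For $z\in\{-1,1\}^V$, let $P_g(z)$ be the value of $g$ when $v$ is at $x'_v$ if $z_v=1$ and at $x_v$ if $z_v=-1$. This is a random multilinear polynomial $\sum_S\hat P_g(S)z^S$ of degree at most $r$, where $z^S=\prod_{v\in S}z_v$. The coefficient $\hat P_g(S)$ is $2^{-|S|}$ times the average of $\partial_Sg$ over the signs outside $S$. In particular it vanishes for inactive $S$.

For $A\subseteq V$, let $P_A$ be $P_f$ with all signs outside $A$ set to $-1$. Then
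\begin{equation}\label{onesided}
\Ex\bigl[\max_zP_A(z)-\hat P_A(\emptyset)\bigr]\le K .
\end{equation}
The same holds if the signs outside $A$ are set at random.

\begin{lemma}\label{nonzero}
Let $g$ be an order function of arity $r$. Allow its terms also to compare coordinates with fixed constants, which cut $[0,1]$ into gaps of length at least $\eta$. (If there are no constants, $\eta=1$.) Put $\gamma_r=2^{-r}/(2r)!$.
\begin{enumerate}
\item[(a)] If $S$ is a maximal active set, then $\Ex|\hat P_g(S)|\ge\eta^{2r}\gamma_r$.
\item[(b)] If $g\not\equiv0$, then $\Pr[g(x)\ne0]\ge\eta^{2r}\gamma_r$.
\item[(c)] If $g$ depends on $d$ variables, then $\Ex|g(x)|\ge3^{-r}\eta^{2r}\gamma_r\sqrt{d/r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For maximal $S$, the integer $\partial_Sg$ depends only on the order of $2|S|$ points and the constants. Hence it is nonzero with probability at least $\eta^{2r}/(2r)!$. This gives (a). It also gives (b), because $\partial_Sg$ is a signed sum of at most $2^r$ values of $g$ at uniform points.

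For (c), the family $\mc S$ of maximal active sets has at least $d/r$ members. Bonami's inequality $\|P\|_4^4\le9^r\|P\|_2^4$ (see~\cite{OD}) and H\"older's inequality give
\[\|P_g\|_1\ge3^{-r}\|P_g\|_2\ge3^{-r}|\mc S|^{-1/2}\sum_{S\in\mc S}|\hat P_g(S)|.\]
Take expectations and use (a).
\end{proof}

We put $\gamma=\gamma_c$. Variables on which $f$ does not depend are fixed arbitrarily and removed from $V$.

\begin{lemma}\label{size}
We have $|V|\le CK$, and any two values of $f$ differ by at most $CK(|V|+1)^c$.
\end{lemma}
\begin{proof}
Kim and Williams~\cite[Theorem 3]{KW} showed that a multilinear polynomial with integer coefficients, degree at most $c$, and at least $c(c+1)h/2$ occurring variables exceeds its constant term by $h$ somewhere on the cube. If $d$ variables occur, the excess is therefore at least $d/(c(c+1))$. The polynomial $2^cP_f$ has integer coefficients. Every variable lies in a maximal active set, so it occurs with probability at least $1/(2c)!$. The first bound now follows from~\eqref{onesided}.

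Let $g=\OPT-f$, so that $g\ge0$ and $\Ex g=K$. Let $\beta_j$ be the supremum of $|\partial_Sg|$ over $|S|=j$. We have $\Ex|\partial_Sg|\le2^jK$. So for each order of the $2j$ points of $S$, some configuration with that order has $|\partial_Sg|\le2^j(2j)!K$. Moving the other variables one at a time gives $\beta_j\le CK+|V|\beta_{j+1}$. Since $\beta_{c+1}=0$, the second bound follows.
\end{proof}

\section{Sparse Permutation CSP}\label{secsparse}

In this section we prove Theorem~\ref{sparse}. Each constraint will choose an ordering of its own scope, and the difficulty is to verify that these choices contain no directed cycle. Writing down positions costs $\log m$ bits per variable, which is too much. We give a certificate that costs $(\log m)^{o(1)}$ bits per constraint.

The first lemma covers an ordered graph by small clusters and a few landmarks. It uses ball growing, which goes back to Awerbuch~\cite{Awe}. We later iterate it, in the manner of Alon, Karp, Peleg and West~\cite{AKPW}.

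\begin{lemma}\label{cover}
Let $H$ be a graph on at most $n$ vertices, $n\ge2$, with an ordering $\sigma$. Let $\eta>0$, and let $L,\rho$ be positive integers with $(1+\eta)^\rho\ge2\rho L+1$. There are a set of at most $\lceil2(n/L)\ln n\rceil$ \emph{landmarks} and \emph{clusters} $(z_j,I_j,B_j)$, with $z_j\in I_j\subseteq B_j$, such that:
\begin{enumerate}
\item[(a)] The sets $I_j$ partition the vertices, $|B_j\setminus I_j|\le\eta|I_j|$, and $|B_j|\le2\rho L+1$. All of $B_j$ is within distance $\rho$ of $z_j$.
\item[(b)] Call an edge \emph{covered} if, for some $j$, both ends are in $B_j$ and at least one is in $I_j$. For every uncovered edge $uv$, some landmark lies strictly between $u$ and $v$ in $\sigma$ and is within distance $2\rho$ of both.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $uv$ \emph{rich} if at least $L$ vertices lie strictly between $u$ and $v$ and within distance $2\rho$ of both. Otherwise call it \emph{poor}. A random sample of $\lceil2(n/L)\ln n\rceil$ vertices misses a given set of size $L$ with probability at most $n^{-2}$. So some set of landmarks serves all rich edges.

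Let $B$ be a ball of radius at most $\rho$ in a graph of poor edges. Join the first and last vertices of $B$ by a path in $B$ with at most $2\rho$ poor edges. Every vertex of $B$ is on the path or strictly between the ends of one of its edges. Any two vertices of $B$ are within distance $2\rho$, so each edge accounts for fewer than $L$ vertices of the second kind. Thus $|B|\le2\rho L+1$.

Now pick a vertex $z_j$ and grow balls around it in the graph of poor edges. For some $t<\rho$, the ball $B_j$ of radius $t+1$ is at most $1+\eta$ times as large as the ball $I_j$ of radius $t$. Delete $I_j$ and repeat. Each poor edge is covered when the first of its ends is deleted.
\end{proof}

The second lemma says that Theorem~\ref{box} can search over sparse subsets of a large universe at essentially their information-theoretic cost.

\begin{lemma}\label{select}
Suppose there are $n$ \emph{sites} and at most $\log n$ classes $E_i$ of \emph{items}, with $n^{O(1)}$ items in all. Each item is attached to between one and four sites. Let $|E_i|\le\kappa_i$, $1\le m_i\le\kappa_i$ and $\lambda=(\log n)^{O(1)}$. A \emph{selection} consists of at most $m_i$ items from each $E_i$, with at most $\lambda$ attached to any site.

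Each site has a payoff, computable in polynomial time from the selected items attached to it. The payoff is $-\infty$ or an integer of absolute value $n^{O(1)}$. Then the maximum total payoff can be computed in time $2^{O(N/\sqrt{\log N})}$, where
\[N=n+\sum_im_i\log(3\kappa_i/m_i).\]
\end{lemma}
\begin{proof}
Split the sites into $\lceil n^{1/5}\rceil$ groups of size at most $\lceil n^{4/5}\rceil$. Split each $E_i$ into buckets $E_{i,Q}$ according to the set $Q$ of groups to which an item is attached. There are $O(n^{4/5}\log n)$ buckets. Guess the number $h_{i,Q}$ of items selected from each bucket, and the total payoff of each group. This takes $O(n^{4/5}\log^2n)$ bits. Discard a guess if $\sum_Qh_{i,Q}>m_i$ for some $i$, or if it attaches more than $\lambda\lceil n^{4/5}\rceil$ items to some group.

Encode the subset selected from $E_{i,Q}$ by its lexicographic rank among the subsets of size $h_{i,Q}$. Since
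\[\prod_Q\binom{|E_{i,Q}|}{h_{i,Q}}\le\binom{|E_i|}{\sum_Qh_{i,Q}}\le(3\kappa_i/m_i)^{m_i},\]
this uses $O(N)$ Boolean variables. Pad their number to at least $n$.

Each group gets one constraint. It decodes the buckets attached to the group, checks the bound $\lambda$, and checks the guessed payoff. Its scope has size $O(\lambda n^{4/5}\log n)$, which is at most $n^{9/10}$ for large $n$. Each variable is in at most four scopes. Now apply Theorem~\ref{box}.
\end{proof}

\begin{proofof}{Theorem~\ref{sparse}}
Create a node for each constraint $S$, and two \emph{copy nodes} $v_S^-,v_S^+$ for each variable $v$ in its scope. For each variable $v$, lay a directed path through all nodes $v^-_S$ and then all nodes $v^+_S$. If $S$ chooses the ordering $v_1,\dots,v_h$ of its scope, it adds the arcs $(v_i)^+_S\to(v_{i+1})^-_S$. Call the resulting digraph $H_0$. It has maximum degree at most three, and it is acyclic if and only if all the choices come from one ordering of the variables.

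Let $G$ be the undirected graph formed by the path arcs and by edges from each constraint node to its copy nodes. It has bounded degree. We may assume that it has $n=\Theta(m)$ nodes and that $n$ is large. The nodes are our sites. Put
\[\eta=2^{-\lceil\sqrt{\log\log n}\rceil},\quad L=\lceil\log^4n\rceil,\quad\rho=\lceil6\eta^{-1}\log\log n\rceil,\quad r=\lceil3\sqrt{\log\log n}\rceil,\quad\ell_i=2(6\rho)^i .\]
These values satisfy the hypothesis of Lemma~\ref{cover}.

Guess an ordered list $M$ of $O(rn/\log^3n)$ nodes. There are $2^{O(n/\log n)}$ guesses. Let $<_M$ be the transitive tournament given by the list. For $0\le t<2r$ we have two kinds of items.
\begin{itemize}
\item An \emph{arc item} $(t,z,z',u,v)$ says that in layer $t$ the \emph{producer} $z$ hands the arc $u\to v$ to the \emph{consumer} $z'$. It is attached to $z$, to $z'$, and to those of $u,v$ that are outside $M$.
\item A \emph{mark} $(t,z,v)$, with $v\notin M$, says that $v$ is \emph{private to $z$} in step $t$. It is attached to $z$ and $v$.
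\end{itemize}
The class $E_i$ consists of the items with $t\in\{2i,2i+1\}$ whose nodes are pairwise within distance $\ell_{i+1}$ in $G$. Let $\mathrm{In}^t_z$ be the set of arcs that $z$ consumes in layer $t$. Let $\mathrm{Out}^t_z$ be the set that it produces in layer $t+1$. Layer $2r$ is empty. The sites check the following conditions.
\begin{enumerate}
\item[(i)] In layer $0$, each copy node produces exactly its outgoing path arc, if it has one. Each constraint node produces exactly the arcs of one ordering of its scope.
\item[(ii)] $\mathrm{In}^t_z$ is acyclic. Whenever it contains a directed path between two nodes that are not private to $z$ in step $t$, so does $\mathrm{Out}^t_z\cup{<_M}$, with the same start and end.
\item[(iii)] If $v$ is private to $z$ in step $t$, then every arc at $v$ in layer $t$ has consumer $z$.
\end{enumerate}
A site that finds a violation has payoff $-\infty$. Otherwise a constraint node gets the table value of its ordering, and a copy node gets $0$.

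\begin{claim}\label{sound}
If (i)--(iii) hold, then $H_0$ is acyclic.
\end{claim}
\begin{proof}
Suppose that layer $t$ together with $<_M$ contains a cycle. By (iii), the two cycle arcs at a private node have the same consumer. If all nodes of the cycle were private, it would lie in one set $\mathrm{In}^t_z$, contrary to (ii). So cut the cycle at its nonprivate nodes. Each piece is an arc of $<_M$ or a path in one set $\mathrm{In}^t_z$. By (ii), we obtain a closed walk of positive length in layer $t+1$ together with $<_M$. Repeating this gives a cycle in $<_M$, which is impossible.
\end{proof}

\begin{claim}\label{complete}
For every choice of local orderings with $H_0$ acyclic, there are a list $M$ and a selection satisfying (i)--(iii) with these choices. The selection uses at most $m_i=\lceil10(2\eta)^in\rceil$ items of $E_i$, and $(\log n)^{O(1)}$ items at each site.
\end{claim}
\begin{proof}
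Fix a topological ordering $\sigma$ of $H_0$. All arcs below point forward in $\sigma$, and $M$ will be ordered by $\sigma$. Before round $i$ we have disjoint node sets $U_i,M_i$ and a multiset $H_i$ of arcs with producers, which will form layer $2i$. We maintain these properties:
\begin{itemize}
\item Each arc has both ends in $U_i\cup M_i$ and at least one in $U_i$.
\item $|U_i|\le\eta^in$, and each node of $U_i$ has degree at most $3\cdot2^i$ in $H_i$.
\item The ends and the producer of an arc are pairwise within distance $\ell_i$ in $G$.
\end{itemize}
Initially $U_0$ is the set of copy nodes and $M_0=\emptyset$.

Apply Lemma~\ref{cover} to the underlying graph of $H_i[U_i]$, and let $M'$ be its landmarks. Put
\[M_{i+1}=M_i\cup M',\qquad U_{i+1}=\bigcup_j(B_j\setminus I_j)\setminus M'.\]
Then $|U_{i+1}|\le\eta|U_i|$.

In step $2i$ no node is private, and each arc is handed to one of its ends in $U_i$. If it is an uncovered arc $u\to v$ inside $U_i$, the consumer replaces it by $u\to a$ and $a\to v$, where $a$ is the landmark from Lemma~\ref{cover}(b). All other arcs are passed on unchanged.

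Every resulting arc has, for some $j$, one end in $I_j$ and the other in $B_j\cup M_{i+1}$. Hand it to $z_j$; for a half of a replaced arc, use the $j$ for which $I_j$ contains its original end. In step $2i+1$, the nodes of $I_j\setminus(U_{i+1}\cup M')$ are private to $z_j$. They lie in no other $B_{j'}$, so (iii) holds. They never become landmarks, because later landmarks come from $U_{i+1}$.

The nonprivate ends of the arcs received by $z_j$ lie in $U_{i+1}\cup M_{i+1}$. The site $z_j$ sorts them by $\sigma$ and produces the arcs between consecutive ones, omitting arcs with both ends in $M_{i+1}$. This satisfies (ii) and defines $H_{i+1}$.

A node of $U_{i+1}$ gets at most two new arcs from each site that received an arc at it, so its degree at most doubles. Every node involved in an item received or produced by $z_j$ in this step is, apart from the next consumer, within distance $3\rho\ell_i$ of $z_j$. The next consumer is an end of the arc. Hence the three properties are preserved, and all items of round $i$ lie in $E_i$.

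After $r$ rounds we have $|U_r|\le n/\log^3n$. Take $M=M_r\cup U_r$, and omit the arcs of $H_r$, since they all lie in $<_M$. Round $i$ uses at most $3|H_i|+|U_i|\le m_i$ items. The number attached to any one site in round $i$ is $O(2^i\rho L)$, which is polylogarithmic.
\end{proof}

By the two claims, the optimum is the maximum total payoff over all guesses of $M$. Since $G$ has bounded degree, we may take $\kappa_i=n2^{O(\ell_{i+1})}$ in Lemma~\ref{select}. As $\rho\eta=O(\log\log n)$, we get
\[N=n+O\Bigl(\sum_{i<r}m_i\ell_{i+1}\Bigr)=O\Bigl(n\rho\sum_{i<r}(12\rho\eta)^i\Bigr)=n(\log n)^{o(1)}.\]
Lemma~\ref{select} gives the stated running time.
\end{proofof}

\section{Permutation CSP Near the Average}\label{secstructure}

We now describe the instances for which $K$ is small. They can be dense. For example, $-(\sum_{i\le n}s_i)^2$, where $s_i=\pm1$ records the order of the $i$th of $n$ disjoint pairs, has $K\le n$ and about $n^2/2$ terms. The next theorem says that dense interactions always resemble this one: they are between two bounded groups of variables, and they do not depend on how the groups interleave.

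\begin{theorem}\label{structure}
For every $0<\eps\le1$ one can compute in polynomial time a set $F$ of at most $\eps K$ \emph{heavy} variables and, for every other (\emph{light}) variable $u$, a list $N(u)\subseteq V$ containing $u$. The lists have size at most $\Delta=(2/\eps)^C$. For light $u,v$ we have $v\in N(u)$ if and only if $u\in N(v)$.

Call light $u,v$ \emph{far} if $v\notin N(u)$, and write $N^+(u)=N(u)\cup\{u'\}$. Then:
\begin{enumerate}
\item[(a)] No active set of $f$ contains three pairwise far variables.
\item[(b)] For far $u,v$, the value of $\partial_{\{u,v\}}f$ is determined by the order on $N^+(u)$ and the order on $N^+(v)$.
\item[(c)] $N(u)$ contains all neighbours of $u$ in $\Gamma$.
\end{enumerate}
\end{theorem}

Kim and Williams gain over the average from a maximal family of disjoint equations, and Crowston et al.~\cite{CFG} gain from a sum-free family. We use maximal families of bounded degree and large girth. These give a gain of order $\sqrt s$ at a variable of degree $s$, as in the bounded-degree algorithms of Barak et al.~\cite{Barak}. A \emph{cycle of length $\ell$} in a hypergraph is a cycle of length $2\ell$ in its incidence graph.

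\begin{lemma}\label{gain}
Let $j\ge2$, and let $P$ be a random multilinear polynomial of degree at most $j$ on $\{-1,1\}^A$. Let $\mc G$ be a $j$-uniform hypergraph on $A$ with maximum degree at most $s$ and no cycle of length at most $2j$. Suppose that for each edge $e$ and each $u\in e$ there is a random variable $\xi_{e,u}\in[-1,1]$ with $\Ex[\xi_{e,u}\hat P(e)]\ge\delta\ge0$. If $j=2$, suppose also that
\begin{equation}\label{cross}
\Ex[\xi_{uv,u}\,\xi_{wv,w}\,\hat P(\{u,w\})]=0\qquad\text{for all distinct edges }uv,\ wv .
\end{equation}
Then $\Ex[\max P-\hat P(\emptyset)]\ge2^{-j}\delta|\mc G|/\sqrt s$.
\end{lemma}
\begin{proof}
Choose $U\subseteq A$ so that at least $j2^{-j}|\mc G|$ edges meet $U$ exactly once, and discard the other edges. Choose the signs outside $U$ uniformly. Then choose the signs $z_u$, $u\in U$, independently with means
\[\mu_u=\exp(-1/2)\,\mathrm{Im}\prod_{e\ni u}\bigl(1+\mathrm i\,\xi_{e,u}z^{e\setminus\{u\}}/\sqrt s\bigr).\]
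This is possible because the product has modulus at most $(1+1/s)^{s/2}$, so $|\mu_u|\le1$.

Expand the expectation of $\hat P(S)z^S$ over the signs, for $0<|S|\le j$. Each term chooses an odd number of edges at each $u\in S\cap U$. It survives only if $S$ is exactly the set of vertices of odd degree in the chosen family.

The chosen family is a union of at most $j$ stars. A shortest cycle in it uses at most two edges of each star, so by the girth assumption it is a forest. If $j\ge3$, a forest with at least two edges has at least $2(j-1)>j$ vertices of degree one, so only single edges survive. If $j=2$, the forest must be a path whose vertices in $U$ are ends. It is then a single edge, or a path $u,v,w$ with $u,w\in U$. Such paths contribute zero in expectation by~\eqref{cross}.

Each single edge contributes at least $\exp(-1/2)\delta/\sqrt s$ in expectation, and $j\exp(-1/2)\ge1$.
\end{proof}

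\begin{proofof}{Theorem~\ref{structure}}
We maintain a heavy set $F$, a graph $G$ on $V$, and lists $N(u)$. Let $\Delta\ge1$ bound the current degrees and list sizes. During the proof, two distinct light variables are \emph{far} if they are nonadjacent in $G$. Initially $F$ and $G$ are empty and $N(u)=\{u\}$. These objects only grow, which preserves each of the properties established in the claims below.

We proceed in $O(c)$ rounds. A round considers certain \emph{tests}, each with a \emph{support} of $j$ pairwise far variables, and may impose a compatibility rule on tests. Given $s$, greedily choose a maximal compatible family $\mc G$ whose supports form a hypergraph of maximum degree at most $s$ with no cycle of length at most $2c$. Two tests with the same support count as a cycle of length two.

At the end of the round, make every variable of degree $s$ in $\mc G$ heavy. Also join in $G$ all pairs at distance at most $2c$ in $\mc G$. Maximality gives the following property.
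\begin{quote}
$(*)$ If the support of a test is still pairwise far after the round, then the test is incompatible with a member of $\mc G$.
\end{quote}

In each round we will show that
\begin{equation}\label{few}
|\mc G|\le(2\Delta)^C\sqrt s\,K .
\end{equation}
Then at most $c(2\Delta)^CK/\sqrt s$ variables become heavy. Taking $s$ to be a sufficiently large fixed power of $2\Delta/\eps$ makes the total over all rounds at most $\eps K/2$. The new value of $\Delta$ is polynomial in $s$, so it stays bounded by $(2/\eps)^C$.

To prove~\eqref{few}, we may assume that all supports lie in one set $A$ of pairwise far variables. Indeed, pick each light variable with probability $1/(\Delta+1)$, and keep it if none of its neighbours was picked. A support survives with probability at least $(3(\Delta+1))^{-c}$. By~\eqref{onesided}, it then suffices to apply Lemma~\ref{gain} with $\delta\ge(2\Delta)^{-C}$.

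\begin{claim}\label{two}
We can ensure that no active set contains three pairwise far variables.
\end{claim}
\begin{proof}
Suppose no active set contains more than $j\ge3$ pairwise far variables. Initially this holds for $j=c$. The tests are the active sets of $j$ pairwise far variables, and there is no compatibility rule.

The polynomial $P_A$ has degree at most $j$, and $\hat P_A(e)=2^{-j}\partial_ef$ for each test $e$. Take $\xi_{e,u}=\mathrm{sgn}\,\hat P_A(e)$. Lemma~\ref{nonzero}(b) gives $\delta\ge2^{-c}\gamma$, which proves~\eqref{few}. By $(*)$, the bound $j$ drops to $j-1$ after the round.
\end{proof}

From now on $P_A$ has degree at most two whenever $A$ is pairwise far.

\begin{claim}\label{lists}
We can ensure that every active set containing two far variables $u,v$ lies in $N(u)\cup N(v)$.
\end{claim}
\begin{proof}
Suppose every such set has at most $j\ge1$ variables outside $N(u)\cup N(v)$. Initially this holds for $j=c$. A test consists of a far pair $e=\{u,v\}$, its support, and a maximal active set $S\supseteq e$ for which $T=S\setminus(N(u)\cup N(v))$ has size $j$. The compatibility rule is that tests whose supports meet must have disjoint sets $T$. After the round, add to $N(v)$ the sets $T$ of all chosen tests at $v$. By $(*)$, the bound $j$ drops to $j-1$.

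It remains to prove~\eqref{few}. A test with support $\{w,v\}$ \emph{objects} to another test at $v$ if the set $T$ of the latter meets $N(w)$. By the rule, a test objects to at most $2\Delta$ others. So we can keep a $1/(4\Delta+1)$ fraction of the tests with no objections among them.

Let $P$ be $P_f$ with random signs outside $A$. By Claim~\ref{two}, $S\cap A=e$ for each test. Take
\[\xi_{e,u}=\mathrm{sgn}(\hat P_f(S))\,z^{S\setminus e}.\]
Then $\Ex[\xi_{e,u}\hat P(e)]=\Ex|\hat P_f(S)|\ge\gamma$ by Lemma~\ref{nonzero}(a).

Consider tests $(uv,S,T)$ and $(wv,\tilde S,\tilde T)$. Averaging over the outside signs turns the expression in~\eqref{cross} into a multiple of $\hat P_f(S\triangle\tilde S)$. The set $T$ avoids $N(u)$, $N(v)$, $N(w)$ and $\tilde T$, so it also avoids $\tilde S$. The same holds with the two tests exchanged. Thus $S\triangle\tilde S$ contains the far pair $u,w$ and at least $2j>j$ variables outside $N(u)\cup N(w)$. It is inactive, and~\eqref{cross} follows.
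\end{proof}

For far $u,v$, the function $\partial_{\{u,v\}}f$ now depends only on the points in $N^+(u)\cup N^+(v)$.

\begin{claim}\label{interleave}
We can ensure that, for far $u,v$, every sensitive pair of $\partial_{\{u,v\}}f$ lies within $N^+(u)$ or within $N^+(v)$.
\end{claim}
\begin{proof}
A test consists of a far pair $\{u,v\}$, its support, and a sensitive pair $(p,q)$ of $\partial_{\{u,v\}}f$ with $p\in N^+(u)\setminus N^+(v)$ and $q\in N^+(v)\setminus N^+(u)$. Say that $v$ \emph{sees} $p$ and $u$ sees $q$. The compatibility rule is that a variable sees different points in different tests.

After the round, add to $N(v)$ all unprimed points that $v$ sees in chosen tests. A point seen by $v$ in tests with different supports must be unprimed. So $(*)$ gives the claim.

To prove~\eqref{few}, cut $[0,1]$ into $h=\lceil4(\Delta+1)/\gamma\rceil$ equal intervals. Let $Y$ be a uniformly random one of them, the same for all tests. Let $\psi$ be $-1$ on the left half of $Y$ and $+1$ on the right half. We write $x_p$ for the position of a point $p$, primed or not.

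Fix a test, and let $\mc E$ be the event that $p$ and $q$ are exactly the points of $N^+(u)\cup N^+(v)$ in $Y$. On this event
\[\partial_{\{u,v\}}f=J_0+J\cdot{\bf 1}[x_p>x_q],\]
where $J_0$ and the jump $J$ are determined by $Y$ and the other points. Put
\[\xi_{uv,u}={\bf 1}_{\mc E}\,\mathrm{sgn}(J)\,\psi(x_p),\]
and define $\xi_{uv,v}$ symmetrically.

Given that $x_p,x_q\in Y$, the mean of $\psi(x_p){\bf 1}[x_p>x_q]$ is $1/4$. By Lemma~\ref{nonzero}(b), the jump at a uniform location is nonzero with probability at least $\gamma$. Some other point of the two lists falls in $Y$ with probability at most $2(\Delta+1)/h\le\gamma/2$. Since $\hat P_A(\{u,v\})=\partial_{\{u,v\}}f/4$, we may take $\delta=\gamma/(32h^2)$.

Now consider tests with supports $uv$ and $wv$, in which $v$ sees $p$ and $\tilde p\ne p$. If $\xi_{uv,u}\xi_{wv,w}\ne0$, then $p$ and $\tilde p$ are the only points of $N^+(u)\cup N^+(w)$ in $Y$. Condition on everything except their positions within $Y$. Then $\xi_{uv,u}\xi_{wv,w}$ is a constant multiple of $\psi(x_p)\psi(x_{\tilde p})$. Also $\partial_{\{u,w\}}f=a+b\,\mathrm{sgn}(x_p-x_{\tilde p})$ for constants $a,b$. The first part contributes zero because $\psi$ has mean zero. The second contributes zero by exchanging $x_p$ and $x_{\tilde p}$. This proves~\eqref{cross}.
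\end{proof}

By Observation~\ref{obs}, property (b) now holds for the current far pairs. One more estimate is needed for (c).

\begin{claim}\label{degree}
For every $s\ge1$, at most $(2\Delta)^CK/\sqrt s$ light variables $u$ have $s$ or more $\Gamma$-neighbours outside $N(u)$.
\end{claim}
\begin{proof}
Choose a pairwise far set $A$ containing at least a $1/(\Delta+1)$ fraction of these variables. Let $\mc E_u$ be the event that no point of $N(u)$ lies strictly between $x_u$ and $x'_u$.

On $\mc E_u$ we can slide $x'_u$ next to $x_u$ without changing the order on $N^+(u)$ or on $N^+(v)$, for any $v$ far from $u$. By (b), $\partial_{\{u,v\}}f=0$. So on $\mc E_u$ the sign $z_u$ occurs in $P_A$ only in a linear term, with coefficient $\partial_{\{u\}}f/2$. Choose these signs greedily and the other signs at random. By~\eqref{onesided},
\[K\ge\frac12\sum_{u\in A}\Ex|W_u|,\qquad\text{where }W_u={\bf 1}_{\mc E_u}\,\partial_{\{u\}}f .\]

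Fix $u\in A$ and a set of $s$ of its $\Gamma$-neighbours outside $N(u)$. Expose the positions of $N(u)\setminus\{u\}$. With probability at least $1-\gamma/2$, all the gaps they leave have length at least $\eta=\gamma/(2\Delta^2)$. Call a neighbour $p$ \emph{alive} if the jump of $f$ at $(u,p)$ is still not identically zero. By Lemma~\ref{nonzero}(b), this has probability at least $\gamma$.

Given the exposed positions, $W_u$ is an order function with constants, of arity $c+1$. It depends on every alive $p$. To see this, put $x_u$ and $x'_u$ very close together at a location with a nonzero jump, and move $p$ in between them.

Let $d$ be the number of alive neighbours if all gaps have length at least $\eta$, and let $d=0$ otherwise. Then $\Ex d\ge\gamma s/2$, so $\Ex\sqrt d\ge\Ex d/\sqrt s\ge\gamma\sqrt s/2$. Lemma~\ref{nonzero}(c) gives $\Ex|W_u|\ge(2\Delta)^{-C}\sqrt s$, as required.
\end{proof}

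Make the variables in Claim~\ref{degree} heavy, with $s$ chosen so that there are at most $\eps K/4$ of them. Add to each remaining list $N(u)$ the neighbours of $u$ in $G$ and in $\Gamma$. Next, make heavy every variable that lies in more than $C\Delta/\eps$ lists, where $\Delta$ is the updated bound. Since $|V|\le CK$, a suitable constant makes their number at most $\eps K/4$.

Finally, enlarge the lists so that membership is symmetric on light variables. Pairs that are far in the sense of the theorem are nonadjacent in $G$, so (a)--(c) hold. All steps take polynomial time by Observation~\ref{obs}.
\end{proofof}

\begin{corollary}\label{tail}
There is $\alpha>0$, depending only on $c$, such that for every $d\ge1$ at most $CKd^{-\alpha}$ variables have degree greater than $d$ in $\Gamma$.
\end{corollary}
\begin{proof}
For large $d$, choose $\eps$ in Theorem~\ref{structure} so that $\Delta=d$, and use (c). For bounded $d$, use Lemma~\ref{size}.
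\end{proof}

\section{Max-$c$-Permutation CSP Above Average}

We now prove Theorems~\ref{sparsify} and~\ref{main}. Two dense objects remain to be dealt with: the interactions between far variables, and the edges of $\Gamma$ between variables of large degree.

For the first we use the following decomposition. It is in the spirit of Hoffman's theory of graphs with bounded least eigenvalue~\cite{Hof}. Subtracting averages of column vectors is also the method of Goh and Hatami~\cite{GH}.

\begin{lemma}\label{matrix}
Let $D\ge1$, and let $M$ be an integer matrix with $M_{ij}=\langle a_i,b_j\rangle$ and $\|a_i\|^2,\|b_j\|^2\le D$. For every sufficiently large $s$, depending only on $D$, we can write
\[M=M^0+\sum_{B\in\mc B}w_B{\bf 1}_B^{\top}.\]
Here $\mc B$ is a collection of $s$-element sets of columns, and each column is in at most $2D^2$ of them. The matrix $M^0$ has $O_{D,s}(1)$ nonzero entries per row. All entries of $M^0$ and the vectors $w_B$ are integers of absolute value at most $D+1$. If the inner products of the vectors are given as rationals, the decomposition can be found in polynomial time.
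\end{lemma}
\begin{proof}
We repeatedly modify columns of $M$ together with their vectors. The \emph{level} of a column is the number of times it has been modified. For a column $j$ of level $t$ we maintain
\[\|b_j\|^2\le D-\frac t{2D},\qquad|\langle a_i,b_j\rangle-M_{ij}|\le e_t:=(2^t-1)\frac{4D}{\sqrt s}\quad\text{for all }i .\]
The first bound implies $t\le2D^2$. Take $s\ge256D^2$ so large that $e_t\le1/4$ for all $t\le2D^2+1$.

By Ramsey's theorem there is $R=R(D,s)$ such that any $R$ vectors of squared norm at most $D$ include $s$ whose pairwise inner products lie in an interval $[\beta,\beta+1/s]$. Suppose some row $i$ has $R$ nonzero entries of the same sign in columns of the same level $t$. Choose such a set $B$ of $s$ columns among them. Let $w$ be the average of their vectors, and put $d_j=b_j-w$ for $j\in B$.

Each $\langle b_j,w\rangle$, and hence also $\|w\|^2$, is within $4D/s$ of $\beta$. Moreover $|\langle a_i,w\rangle|\ge3/4$, so $\|w\|^2\ge9/(16D)$. It follows that, for distinct $j,j'\in B$,
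\[\|d_j\|^2\le\|b_j\|^2-\|w\|^2+\frac{16D}s\le\|b_j\|^2-\frac1{2D},\qquad|\langle d_j,d_{j'}\rangle|\le\frac{13D}s .\]
Thus the Gram matrix of the $d_j$ has norm at most $14D$. Every row vector $a_{i'}$ therefore satisfies $\sum_{j\in B}\langle a_{i'},d_j\rangle^2\le14D^2$, and some term has $|\langle a_{i'},d_j\rangle|\le4D/\sqrt s$. Consequently $\langle a_{i'},w\rangle$ is within $e_t+4D/\sqrt s$ of an integer.

Let $w_B(i')$ be the nearest integer to $\langle a_{i'},w\rangle$. Subtract $w_B$ from each column in $B$, and replace $b_j$ by $d_j$. The error is now at most $2e_t+4D/\sqrt s=e_{t+1}$, so both bounds are maintained.

When no step is possible, each row has fewer than $2R(2D^2+1)$ nonzero entries. The remaining matrix is $M^0$.
\end{proof}

For the second object we guess a sparse digraph whose paths imply the orientation of all the edges.

\begin{lemma}\label{skeleton}
Suppose that $|V|\le Ck$ and that $\Gamma$ satisfies the bound of Corollary~\ref{tail} with $k$ in place of $K$. Let $X$ be the set of variables of degree greater than $\log^{1/10}k$. In time $2^{o(k)}$ we can list digraphs on $X$, each with $O(k)$ arcs, with the following property. For every ordering $\sigma$, some listed digraph has all arcs forward in $\sigma$ and joins the two ends of every edge of $\Gamma[X]$ by a directed path.
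\end{lemma}
\begin{proof}
Assume $k$ is large. Let $\Lambda=(\log k)^{2/\alpha}$, and let $X_0\subseteq X$ consist of the variables of degree greater than $\Lambda$. Then $|X_0|=O(k/\log^2k)$.

Given $\sigma$, apply Lemma~\ref{cover} to $H=\Gamma[X\setminus X_0]$ with $\eta=1$, $L=\lceil\log^4k\rceil$ and $\rho=\lceil6\log\log k\rceil$. Let $M$ consist of its landmarks and $X_0$. For $v\in X\setminus M$, let $M(v)$ be the set of members of $M$ that are adjacent to $v$ in $\Gamma$ or within distance $2\rho$ of $v$ in $H$. Take the following arcs:
\begin{itemize}
\item the arcs between $\sigma$-consecutive members of $M$, and of each $B_j$;
\item for each $v\in X\setminus M$, an arc to $v$ from the last member of $M(v)$ before $v$, and an arc from $v$ to the first member of $M(v)$ after $v$, whenever these exist.
\end{itemize}
These $O(k)$ arcs join the ends of every edge meeting $X_0$, of every covered edge, and, through a landmark, of every uncovered edge.

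The ordered set $M$ is described by $O(k/\log k)$ bits. A member of $B_j$ is described relative to $z_j$, and a member of $M(v)$ relative to $v$, by $O(\rho\log\Lambda)$ bits. Since $\sum_j|B_j|\le2|X|$ and $|X|=O(k/\log^{\alpha/10}k)$, the whole description has $o(k)$ bits. List all descriptions of this length, keeping those within the bound on the number of arcs.
\end{proof}

\begin{proofof}{Theorem~\ref{sparsify}}
We use several bounds that hold when $K\le k$: those of Lemma~\ref{size} and Corollary~\ref{tail}, the bound $|F|\le\eps k$, and one more below. The algorithm checks each bound on the objects it computes and reports $K>k$ if one fails. We may assume that $k$ is large in terms of $\eps$. Otherwise $|V|$ is bounded and we try all orderings.

Apply Theorem~\ref{structure}. Call light $u,v$ \emph{remote} if $N(u)\cap N(v)$ contains no light variable. Remote pairs are far, and each $u$ is remote from all but at most $\Delta^2$ light variables.

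\smallskip\noindent\emph{Orienting the heavy edges.}
Guess the orientation $O$ that the sought ordering induces on $\Gamma[F]$. An acyclic orientation is determined by its out-degrees, as one sees by repeatedly removing sinks. So there are at most $\prod_{v\in F}(\deg_\Gamma v+1)$ guesses, and they can be enumerated. By Corollary~\ref{tail}, the $i$th largest degree has logarithm $O(\log(Ck/i))$. As $|F|\le\eps k$, the number of guesses is $2^{O(\eps\log(2/\eps)k)}$.

Also guess a digraph from Lemma~\ref{skeleton}. Since $k$ is large, $X\subseteq F$. Discard the guess unless every arc of $O$ inside $X$ is implied by a directed path of this digraph. Impose its arcs as hard constraints, together with the arcs of $O$ that have an end outside $X$. These $O(k\log^{1/10}k)$ constraints enforce $O$.

\smallskip\noindent\emph{Splitting the objective.}
Represent an ordering $\sigma$ that agrees with $O$ by true positions in $(1/2,1)$. Number the light variables, and give each a fixed \emph{reference position} in $(0,1/2)$. For a set $T$ of light variables, let $f[T]$ be the value of $f$ when $F\cup T$ is at its true positions and all other variables are at their reference positions. Put
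\[g_u(T)=f[T\cup\{u\}]-f[T],\qquad T_u=\{v\text{ light}:v<u\},\qquad T_{uv}=(T_u\cap N(u))\cup T_v .\]
Telescoping first over $u$, and then over the variables far from $u$, gives
\begin{equation}\label{tele}
f(\sigma)=f[\emptyset]+\sum_ug_u(T_u\cap N(u))+\sum_{\substack{v<u\\u,v\text{ far}}}\bigl(g_u(T_{uv}\cup\{v\})-g_u(T_{uv})\bigr).
\end{equation}

By Observation~\ref{obs}, $f[\emptyset]$ is determined by $O$. By Theorem~\ref{structure}(c), $g_u(T_u\cap N(u))$ is determined by $O$ and the order on the union of the lists $N(w)$ for light $w\in N(u)$. This union has size at most $\Delta^2$. So the term is a constraint of bounded arity. To compute a table entry, extend $O$ and the local order to an ordering and evaluate. If no extension exists, the entry is irrelevant and we set it to $0$.

Each term in the last sum is a value of $\partial_{\{u,v\}}f$, and it depends only on the order of $\sigma$ on $N(u)\cup N(v)$. Keep the $O_\eps(k)$ terms for nonremote pairs as constraints.

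For the remote pairs, let $\pi_u(\sigma)$ be the order on $N^+(u)$ obtained as follows. Put $u'$ at the true position of $u$. Put the members of $N(u)\cap(F\cup T_u)$ at their true positions, and the other members of $N(u)$ at their reference positions. This depends only on the order of $\sigma$ on $N(u)$. If $u,v$ are remote, their term in~\eqref{tele} is the value of $\partial_{\{u,v\}}f$ at the orders $\pi_u(\sigma)$ and $\pi_v(\sigma)$.

Let $\mc A$ be the set of pairs $(u,\pi)$, where $u$ is light and $\pi$ is an order on $N^+(u)$. Then $|\mc A|=O_\eps(k)$. Define a symmetric integer matrix $M$ on $\mc A$ as follows. If $u,v$ are remote and $\pi,\tau$ have a common extension, then $M_{(u,\pi),(v,\tau)}$ is the value of $\partial_{\{u,v\}}f$ at these orders. This is well defined by Theorem~\ref{structure}(b). All other entries are zero. With $y_{(u,\pi)}={\bf 1}[\pi_u(\sigma)=\pi]$, the remote terms sum to $\frac12y^\top My$.

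\begin{claim}\label{factor}
If $K\le k$, then in time $O(2^{\eps k})|I|^{O(1)}$ we can find $Z\subseteq\mc A$, with $|Z|\le\eps k$, and a factorization of $M$ on $\mc A\setminus Z$ as in Lemma~\ref{matrix}, with $D=O_\eps(1)$.
\end{claim}
\begin{proof}
Pick each light variable with probability $1/2$. Let $A$ consist of those $u$ that are the only picked member of $N(u)$. This set is pairwise far. Choose $x,x'$ uniformly and independently of $A$.

Given $w\in[-1,1]^{\mc A}$, choose the signs $z_u$, $u\in A$, independently with means $w_{(u,\pi)}$, where $\pi$ is the observed order on $N^+(u)$. By Theorem~\ref{structure}(a), the expectation of $P_A(z)$ equals $\AVG$, plus a linear form in $w$, plus $\frac12w^\top Qw$. Here $Q$ is a symmetric rational matrix that can be computed in polynomial time. Averaging over $w$ and $-w$ gives $w^\top Qw\le2K$ on the cube. The diagonal of $Q$ is zero.

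For $D_0>0$, let $w$ maximize $w^\top Qw-D_0\|w\|^2$ over the cube, and let $Z=\{i:|w_i|=1\}$. The maximum is nonnegative, so $D_0|Z|\le w^\top Qw\le2k$. The second-order optimality condition shows that $D_0\,\mathrm{Id}-Q$ is positive semidefinite on $\mc A\setminus Z$.

Choose the integer $D_0=O_\eps(1)$ so large that $2/D_0\le\eps$ and that $\mc A$ has at most $2^{\eps k}$ subsets of size at most $2k/D_0$. Find a suitable $Z$ by trying them all. Outside $Z$ we then have vectors $q_i$ with $\|q_i\|^2=D_0$ and $Q_{ij}=-\langle q_i,q_j\rangle$ for $i\ne j$.

Let $i=(u,\pi)$ and $j=(v,\tau)$, where $u,v$ are remote and $\pi,\tau$ have a common extension. Then
\[Q_{ij}=\tfrac14\,2^{-|N(u)\setminus F|-|N(v)\setminus F|}\,\Pr[\pi\text{ and }\tau\text{ are observed}]\cdot M_{ij}.\]
Let $R_{ij}$ be the reciprocal of the coefficient of $M_{ij}$ in this formula, and let $R_{ij}=0$ for all other pairs. Thus $M_{ij}=-R_{ij}\langle q_i,q_j\rangle$ outside $Z$.

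Write each list in a fixed order. The \emph{type} of $(u,\pi)$ records the length of $N(u)$, the place of $u$ in it, which entries are light, and $\pi$ as an order on places. There are $O_\eps(1)$ types. The entry $R_{ij}$ depends only on the two types and on which entries of the first list equal which entries of the second.

By inclusion--exclusion, $R$ is a linear combination, with $O_\eps(1)$ terms and bounded coefficients, of matrices of the following kind. An entry is $1$ if the two types are prescribed ones and a prescribed tuple of entries of the first list equals a prescribed tuple of the second. Otherwise it is $0$. Such a matrix is the matrix of inner products of vectors that are zero or standard basis vectors, the basis being indexed by tuples. Tensor these vectors with the $q_i$, and take a direct sum over the terms. This gives the required factorization, with computable rational inner products.
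\end{proof}

\noindent\emph{Removing the dense part.}
If the search in Claim~\ref{factor} fails, report $K>k$. Otherwise apply Lemma~\ref{matrix} to $M$ on $\mc A\setminus Z$. Since $|\mc B|\le2D^2|\mc A|/s$, we can choose $s=O_\eps(1)$ so that $(s+1)^{|\mc B|}\le2^{\eps k}$.

Guess $y_i$ for each $i\in Z$, and guess $\sum_{j\in B}y_j$ for each $B\in\mc B$. Each of these values is enforced by one hard constraint of arity at most $s\Delta$. With them fixed, $y^\top My$ is an affine function of $y$ plus the $O_\eps(k)$ quadratic terms of $M^0$. It is therefore a constant plus a sum of $O_\eps(k)$ constraints of arity at most $2\Delta$.

For each combination of guesses we have built an instance $I_t$ and a constant $b_t$. On every ordering that satisfies the hard constraints, the value of $I_t$ plus $b_t$ equals twice the right side of~\eqref{tele}. Every ordering satisfies the hard constraints for some combination. The finite table entries have absolute value $k^{O(1)}$ by Lemmas~\ref{size} and~\ref{matrix}. There are $2^{O(\eps\log(2/\eps)k)+o(k)}$ combinations, and rescaling $\eps$ completes the proof.
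\end{proofof}

\begin{proofof}{Theorem~\ref{main}}
Fix $\eps>0$ and apply Theorem~\ref{sparsify}. By Theorem~\ref{sparse}, each resulting instance is solved in time $2^{O_\eps(k/\log^{1/3}(2k))}$. The total time is at most $a_\eps2^{2\eps k}|I|^b$, where $a_\eps$ is independent of the input and $b$ depends only on $c$.

These algorithms can be generated effectively from $\eps$. Run those for $\eps=1,1/2,\dots,1/k$ in parallel and take the first answer. This takes time $2^{o(k)}|I|^{O(1)}$.
\end{proofof}

\begin{corollary}
For every fixed $c$, the Boolean problems {\sc Max-$c$-CSP}, {\sc Max-$c$-Sat} and {\sc Max-$c$-Lin-2} above average can be solved in time $2^{o(k)}|I|^{O(1)}$.
\end{corollary}
\begin{proof}
Replace each Boolean variable by two ordering variables, and call it true when the first precedes the second. Every assignment arises from an ordering, and a uniform ordering gives a uniform assignment. The arity at most doubles.
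\end{proof}

We close by noting that a much faster algorithm would need a further breakthrough for satisfiability. The textbook reductions from {\sc 3-Sat} through {\sc Vertex Cover} to {\sc Max Acyclic Subgraph} have linear size, and in the resulting instances $k$ is at most the number of arcs. Time $2^{O(k^{1-\delta})}|I|^{O(1)}$, for any fixed $\delta>0$, would therefore refute the Satisfiability Hypothesis of Stearns and Hunt. That hypothesis is not affected by the refutations of ETH~\cite{SH}.

\begin{thebibliography}{99}
\bibitem{AGKSY} N. Alon, G. Gutin, E. J. Kim, S. Szeider, and A. Yeo. Solving MAX-$r$-SAT above a tight lower bound. \emph{Algorithmica} 61, 2011.
\bibitem{AKPW} N. Alon, R. M. Karp, D. Peleg, and D. West. A graph-theoretic game and its application to the $k$-server problem. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{Awe} B. Awerbuch. Complexity of network synchronization. \emph{J. ACM} 32, 1985.
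\bibitem{Barak} B. Barak et al. Beating the random assignment on constraint satisfaction problems of bounded degree. In \emph{APPROX/RANDOM}, 2015.
\bibitem{Claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
\bibitem{CFG} R. Crowston et al. Satisfying more than half of a system of linear equations over GF(2): a multivariate approach. \emph{J. Comput. Syst. Sci.} 80, 2014.
\bibitem{GH} M. K. Goh and H. Hatami. Block complexity and idempotent Schur multipliers. Preprint, 2025.
\bibitem{GHMRC} V. Guruswami, J. H{\aa}stad, R. Manokaran, P. Raghavendra, and M. Charikar. Beating the random ordering is hard: every ordering CSP is approximation resistant. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{GIMY} G. Gutin, L. van Iersel, M. Mnich, and A. Yeo. Every ternary permutation constraint satisfaction problem parameterized above average has a kernel with a quadratic number of variables. \emph{J. Comput. Syst. Sci.} 78, 2012.
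\bibitem{GKMY} G. Gutin, E. J. Kim, M. Mnich, and A. Yeo. Betweenness parameterized above tight lower bound. \emph{J. Comput. Syst. Sci.} 76, 2010.
\bibitem{GKSY} G. Gutin, E. J. Kim, S. Szeider, and A. Yeo. A probabilistic approach to problems parameterized above or below tight bounds. \emph{J. Comput. Syst. Sci.} 77, 2011.
\bibitem{Hof} A. J. Hoffman. On graphs whose least eigenvalue exceeds $-1-\sqrt2$. \emph{Linear Algebra Appl.} 16, 1977.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{KG} E. J. Kim and D. Gon\c{c}alves. On exact algorithms for permutation CSP. arXiv:1203.2801.
\bibitem{KW} E. J. Kim and R. Williams. Improved parameterized algorithms for constraint satisfaction. arXiv:1008.0213.
\bibitem{KKN} T. Koana, S. Kumabe, and J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.
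\bibitem{After} M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.
\bibitem{MRS} M. Mahajan, V. Raman, and S. Sikdar. Parameterizing above or below guaranteed values. \emph{J. Comput. Syst. Sci.} 75, 2009.
\bibitem{MMZ} K. Makarychev, Y. Makarychev, and Y. Zhou. Satisfiability of ordering CSPs above average is fixed-parameter tractable. In \emph{FOCS}, 2015.
\bibitem{SH} MIT Hardness Group et al. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
\end{thebibliography}

\end{document}
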